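\documentclass[a4paper,fontsize=10pt,parskip=half,abstracton]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[a4paper,left=20mm,right=20mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\C}{\operatorname{C}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}

\title{Elementary divisors of Cartan matrices\\and Brauer's $k(B)$-Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frenchspacing
\maketitle
\begin{abstract}\noindent
Let $B$ be a $p$-block of a finite group whose Cartan matrix has elementary divisors $p^d=e_1\ge e_2\ge\ldots$. We show that $k(B)\le1+\sum_i(e_i-1)$, and that $k(B)\le(e_1e_2-1)/(l(B)-r)+l(B)+r$ whenever $l(B)>r:=\sum_{i\ge3}(e_i-1)$. This improves a theorem of Sambale in which the product of all $e_i$ appears. We prove Brauer's $k(B)$-Conjecture if $e_2+r\le p^d/4$, and also if $l(b)\le p$ for some major subsection $(u,b)$. Finally, for every prime we construct matrices which show that the full conjecture does not follow from the properties of decomposition matrices listed by Sambale.
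\end{abstract}

\section{Introduction}
Let $B$ be a $p$-block of a finite group with defect $d$ and Cartan matrix $C$. We write $k(B)$, $k_0(B)$ and $l(B)$ for the numbers of irreducible ordinary characters, of those of height $0$, and of irreducible Brauer characters in $B$. Brauer conjectured that $k(B)\le p^d$, and Brauer and Feit~\cite{BF} proved $k(B)\le p^{2d}/4+1$. The conjecture holds for $p$-solvable groups~\cite{GMRS}. For abelian defect groups it follows from Alperin's Weight Conjecture, a proof of which is announced in the preprint~\cite{AWC}. Neither result is used here.

The bounds of Brandt~\cite{Brandt} and K\"ulshammer--Wada~\cite{KW}, and their common generalization by Sambale~\cite{Bounding}, require the entries of a Cartan matrix. The elementary divisors are easier to obtain, because those greater than $1$ are given by lower defect groups. In this direction Sambale~\cite[Theorem~5]{III} proved
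\begin{equation}\label{old}
k(B)\le\frac{\det C-1}{l(B)}+l(B)\le\det C.
\end{equation}
This is sharp if $\det C=p^d$, but in general $\det C$ grows exponentially with the number of non-trivial elementary divisors.

In Section~2 we replace the product of the elementary divisors by their sum. Theorem~\ref{main} strengthens both bounds in \eqref{old}, and strictly so as soon as three elementary divisors exceed $1$. The key observation is that $k(B)$ is at most the Davenport constant of the cokernel of $C$. We obtain Brauer's Conjecture whenever the elementary divisors other than $p^d$ have a small sum. We do not prove the conjecture in general. Instead we show that the purely matrix-theoretic route to it, suggested in~\cite{III}, fails for every prime.

Section~3 deals with major subsections $(u,b)$. For $l(b)\ge p$ we improve Brauer's bound $k(B)\le p^dl(b)$ by a factor $p$, and for $l(b)\le p$ we prove the conjecture. Previously it was known for $l(B)\le3$ by Olsson~\cite{Olsson} and Sambale~\cite[Proposition~10]{III}.

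Our notation follows \cite{Feit,habil}. The elementary divisors of a positive definite matrix $C\in\ZZ^{l\times l}$ are listed as $e_1\ge\ldots\ge e_l$, and $e_i:=1$ for $i>l$. Standard basis vectors are denoted by $\epsilon_i$.

\section{Elementary divisors of Cartan matrices}

For a matrix $Q\in\ZZ^{k\times l}$ of rank $l$ we put $C:=Q^\T Q$ and $P:=QC^{-1}Q^\T$. Thus $P$ is the orthogonal projection onto the column space of $Q$, and the matrix $(m_{ij}):=e_1P$ is integral.

\begin{Definition}
The matrix $Q$ is \emph{connected} if there is no partition of $\{1,\ldots,k\}$ into non-empty sets $I$ and $J$ such that $P_{ij}=0$ for all $i\in I$ and $j\in J$.
\end{Definition}

This is a variant of indecomposability in the sense of \cite[Definition~1]{III}, which it implies. Every orthogonal projection satisfies
\begin{equation}\label{row}
P_{ii}(1-P_{ii})=\sum_{j\ne i}P_{ij}^2.
\end{equation}
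Hence $0<P_{ii}<1$ for all $i$ if $Q$ is connected and $k\ge2$.

Suppose that $Q$ is the decomposition matrix of a $p$-block of defect $d>0$. Then $e_1=p^d>e_2$. By \cite[Theorems~V.9.4 and V.9.5]{Feit}, a character $\chi$ has height $0$ if and only if $p\nmid m_{\chi\chi}$, and in this case $m_{\chi\psi}\ne0$ for all $\psi$. In particular $Q$ is connected, as observed in \cite[Proposition~2]{III}.

In the language of oriented matroids, our first lemma asserts the existence of a bipolar orientation (cf.~\cite{GZ}). We include a short proof.

\begin{Lemma}\label{signs}
If $Q$ is connected and $k\ge2$, then there are $u,w\in\RR^k$ such that $Pu=u$, $Pw=0$ and $u_iw_i>0$ for $i=1,\ldots,k-1$.
\end{Lemma}
\begin{proof}
For $T=\operatorname{diag}(t_1,\ldots,t_k)$ with $t_i>0$ let $(g_{ij}):=Q(Q^\T TQ)^{-1}Q^\T$. The $g_{ij}$ are rational functions of the $t_h$, and $\partial g_{ij}/\partial t_h=-g_{ih}g_{hj}$. Let $I$ be the set of all $i$ such that $g_{ik}$ vanishes identically. Then $k\notin I$. For $i\in I$ and $h\notin I$, differentiation of $g_{ik}$ gives $g_{ih}=0$, and $T=1$ yields $P_{ih}=0$. Hence $I$ is empty. We fix $T$ such that all $u_i:=g_{ik}$ are non-zero, and we set $w:=Tu-\epsilon_k$. Then $u$ lies in the column space of $Q$ and $Q^\T w=0$. Moreover, $u_iw_i=t_iu_i^2>0$ for $i<k$.
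\end{proof}

The next proof splits a $0/1$-vector into two orthogonal parts, as in the theory of circuit-cocircuit reversals (see \cite{BBY}). Its last step is Olson's computation~\cite{Olson} of the Davenport constant of a $p$-group.

\begin{Proposition}\label{dav}
If $Q$ is connected and $\det C$ is a power of a prime $p$, then $k\le1+\sum_i(e_i-1)$.
\end{Proposition}
\begin{proof}
Let $k\ge2$, and choose $u,w$ as in Lemma~\ref{signs}. Changing the signs of rows of $Q$ does not affect $C$. So we may assume that $u_i>0$ and $w_i>0$ for $i<k$. Let $a_i$ be the image of the $i$-th row of $Q$ in $A:=\ZZ^l/\ZZ^lC$.

Suppose that $\sum_{i\in S}a_i=0$ for some $S\subseteq\{1,\ldots,k-1\}$, and let $z:=\sum_{i\in S}\epsilon_i$. Then $C^{-1}Q^\T z$ is integral, and so are $x:=Pz$ and $y:=z-x$. We have
\[0=x^\T y=\sum_{i=1}^kx_i(z_i-x_i).\]
No summand is positive, since $x_i\in\ZZ$ and $z_i\in\{0,1\}$. Therefore $x_i\in\{0,z_i\}$ for all $i$. Thus $x$ and $y$ are non-negative and supported on $S$. Now $w^\T x=0$ forces $x=0$, and $u^\T y=0$ forces $y=0$. Hence $S$ is empty.

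We now write $A$ multiplicatively. We have just shown that the identity has coefficient $1$ in the element $\prod_{i<k}(1-a_i)$ of $\mathbb{F}_pA$. So the augmentation ideal $J$ satisfies $J^{k-1}\ne0$. Since $\mathbb{F}_pA\cong\mathbb{F}_p[X_1,\ldots,X_l]/(X_1^{e_1},\ldots,X_l^{e_l})$ with $J$ corresponding to $(X_1,\ldots,X_l)$, it follows that $k-1\le\sum_i(e_i-1)$.
\end{proof}

In order to take $l$ into account, we reduce $P$ to a diagonal matrix by a greedy sequence of steps. These correspond to contraction and deletion in a matroid.

\begin{Lemma}\label{greedy}
Let $Q$ be connected with $k\ge2$, and let $m$ be the least of the positive integers $m_{ii}$ and $e_1-m_{ii}$ for $i=1,\ldots,k$. Then there are real numbers $e_1/m=s_1\ge\ldots\ge s_t\ge2$ such that
\begin{enumerate}[(a)]
\item $s_1\cdots s_j\le e_1\cdots e_j$ for $j=1,\ldots,t$,
\item $k\le s_1+\ldots+s_t$,
\item $\min\{l,k-l\}\le1+\sum_{j=2}^t(s_j-1)$.
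\end{enumerate}
If $t\ge2$, then (b) is strict or (a) is strict for $j=t$.
\end{Lemma}
\begin{proof}
We construct orthogonal projections $P_0:=P,P_1,\ldots$. Call an index $y$ \emph{active} for $P_j$ if $0<(P_j)_{yy}<1$. By \eqref{row}, the row of an inactive index vanishes off the diagonal. If $P_{j-1}$ has an active index, choose an active $x_j$ and $\alpha_j\in\{0,1\}$ such that $\nu_j:=|(P_{j-1})_{x_jx_j}-\alpha_j|$ is minimal. Then $0<\nu_j\le1/2$. Let $z$ be column $x_j$ of $P_{j-1}-\alpha_j1_k$. It lies in the image of $P_{j-1}$ if $\alpha_j=0$, and in the kernel if $\alpha_j=1$. Moreover, $z^\T z=\nu_j$ and $z_{x_j}=(-1)^{\alpha_j}\nu_j$. Hence
\[P_j:=P_{j-1}-zz^\T/z_{x_j}\]
is an orthogonal projection. The rank drops by $1$ if $\alpha_j=0$ and rises by $1$ if $\alpha_j=1$. The index $x_j$ becomes inactive, and the rows of inactive indices do not change. So the process ends with a diagonal matrix $P_t$. We define
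\[s_j:=1/\max\{\nu_1,\ldots,\nu_j\}.\]

Outside row and column $x_j$, the passage from $P_{j-1}$ to $P_j$ is a step of Gaussian elimination with pivot $z_{x_j}$. Therefore
\[\det\bigl(P_{x_ax_b}-\alpha_a\delta_{ab}\bigr)_{a,b=1}^j=\pm\nu_1\cdots\nu_j.\]
The left side is an integral combination of minors of $P$ of size at most $j$. By the Smith normal form of $C$ and the Cauchy-Binet formula, these minors lie in $(e_1\cdots e_j)^{-1}\ZZ$. Thus $s_1\cdots s_j\le(\nu_1\cdots\nu_j)^{-1}\le e_1\cdots e_j$, which is (a).

Let $\Delta_h(y):=|(P_h-P_{h-1})_{yy}|$, so that $\sum_y\Delta_h(y)=1$. Suppose that $y$ becomes inactive in step $j$, with diagonal entry $\alpha\in\{0,1\}$. Choose $i\le j$ with $\nu_i=1/s_j$. Since $y$ is active for $P_{i-1}$, we have $|(P_{i-1})_{yy}-\alpha|\ge1/s_j$. Only the steps with $\alpha_h=\alpha$ move a diagonal entry towards $\alpha$, and $s_h\ge s_j$ for $h\le j$. Consequently,
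\begin{equation}\label{charge}
\sum_{h:\,\alpha_h=\alpha}s_h\Delta_h(y)\ge1.
\end{equation}
Let $n_\alpha$ be the number of diagonal entries $\alpha$ of $P_t$. Summation over $y$ gives $n_\alpha\le\sum_{\alpha_h=\alpha}s_h$, and (b) follows. If $\alpha_1=0$, a comparison of ranks shows that
\[l=n_1+|\{h:\alpha_h=0\}|-|\{h:\alpha_h=1\}|\le\sum_{\alpha_h=0}1+\sum_{\alpha_h=1}(s_h-1)\le1+\sum_{h=2}^t(s_h-1).\]
If $\alpha_1=1$, the same argument applies to $k-l$ and $n_0$. This proves (c).

Finally, let $t\ge2$ and suppose that equality holds in (a) for $j=t$. Then $s_j=1/\nu_j$ for all $j$. Let $z$ be the vector used in step $1$. If an index becomes inactive in this step, then its column in $P-\alpha_11_k$ is a multiple of $z$. Since $Q$ is connected, some index $y$ which remains active has $z_y\ne0$, that is, $\Delta_1(y)>0$. It becomes inactive in a step $j\ge2$, where $\Delta_j(y)\ge\nu_j=1/s_j$. Hence $\sum_hs_h\Delta_h(y)>1$. Together with \eqref{charge} for the other indices, this makes (b) strict.
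\end{proof}

We also recall the majorization inequality of Weyl and Tomi\'c.

\begin{Lemma}\label{weyl}
Let $s_1\ge\ldots\ge s_t>0$ and $c_1,\ldots,c_t>0$ such that $s_1\cdots s_j\le c_1\cdots c_j$ for all $j$. If $f\circ\exp$ is convex and strictly increasing, then $\sum f(s_j)\le\sum f(c_j)$. The inequality is strict if $s_1\cdots s_t<c_1\cdots c_t$.
\end{Lemma}
\begin{proof}
Let $\lambda_j>0$ be the right derivative of $f\circ\exp$ at $\log s_j$, and let $\lambda_{t+1}:=0$. The $\lambda_j$ are non-increasing, and
\[\sum_j\bigl(f(c_j)-f(s_j)\bigr)\ge\sum_j\lambda_j\log\frac{c_j}{s_j}=\sum_j(\lambda_j-\lambda_{j+1})\log\frac{c_1\cdots c_j}{s_1\cdots s_j}.\qedhere\]
\end{proof}

We come to the main result.

\begin{Theorem}\label{main}
Let $B$ be a $p$-block of a finite group whose Cartan matrix has elementary divisors $p^d=e_1\ge e_2\ge\ldots$, and let $r:=\sum_{i\ge3}(e_i-1)$. Then:
\begin{enumerate}[(i)]
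\item $\displaystyle k(B)\le1+\sum_{i=1}^{l(B)}(e_i-1)$.
\item If $l(B)>r$, then $\displaystyle k(B)\le\frac{e_1e_2-1}{l(B)-r}+l(B)+r$.
\item $\displaystyle k(B)\le\max\Bigl\{p^d,\ \frac{p^d}{2}+2(e_2+r)\Bigr\}$.
\end{enumerate}
\end{Theorem}
\begin{proof}
Write $k:=k(B)$ and $l:=l(B)$. Part (i) is Proposition~\ref{dav}. If $e_2=1$, then (ii) is \eqref{old} and (iii) follows from (i). So let $e_2\ge2$, and take $m$ and $s_j$ from Lemma~\ref{greedy}. Define $F(x):=2\log_2x$ for $0<x\le4$ and $F(x):=x$ for $x\ge4$. Then $F\circ\exp$ is convex and strictly increasing. Moreover, $F(x)\ge x$ for $x\ge2$, and $0\le F(n)\le2(n-1)$ for all positive integers $n$. For $0<c\le me_2$ we may apply Lemma~\ref{weyl} with the sequence $e_1e_2/c,c,e_3,e_4,\ldots$. If in addition $1\le c\le e_1e_2$, this gives
\begin{equation}\label{key}
k\le F(e_1e_2/c)+F(c)+2r,
\end{equation}
with strict inequality if $t\ge2$.

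For (ii) let $a\le b$ be the numbers $l-r$ and $k-l-r$ in increasing order. We have to show that $ab<e_1e_2$. Since $b>0$, we may assume that $a>0$. By (i), $a+b\le e_1+e_2-1$. If $a\le e_2$, then
\[ab\le a(e_1+e_2-1-a)\le e_2(e_1-1).\]
Thus, let $a>e_2$. Then $e_1\ge e_2+3$, and $e_1e_2\ge16$ because both factors are powers of $p$. Lemma~\ref{greedy}(c) shows that $t\ge2$. We have $s_2\cdots s_j\le(me_2)e_3\cdots e_j$ for $j\ge2$. So Lemma~\ref{weyl} with $f(x)=x-1$ yields
\[a+r\le1+\sum_{j=2}^t(s_j-1)\le me_2+r.\]
Hence $a\le me_2$ and $m\ge2$. Now $c:=\min\{me_2,\sqrt{e_1e_2}\}\ge4$, and \eqref{key} becomes $a+b<c+e_1e_2/c$. If $a>c$, then $c=\sqrt{e_1e_2}$ and $a+b<2c<2a$, which is absurd. Therefore $a\le c\le\sqrt{e_1e_2}$, and $a+b<a+e_1e_2/a$ as required.

For (iii) suppose first that $m=1$. Then $m_{\chi\chi}\in\{1,p^d-1\}$ for some $\chi\in\Irr(B)$. This character has height $0$, and \eqref{row} gives $k-1\le\sum_{\psi\ne\chi}m_{\chi\psi}^2=p^d-1$. If $m\ge2$, we use \eqref{key} with $c=2e_2$. Since $d\ge2$, we have $e_1=4$ or $e_1\ge8$. Hence $F(e_1/2)=e_1/2$, and the claim follows.
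\end{proof}

\begin{Corollary}\label{small}
Brauer's $k(B)$-Conjecture holds for $B$ if $1+\sum_{i\ge2}(e_i-1)\le p^d/4$. In particular, it holds if $\det C\le p^{2d}/4$.
\end{Corollary}
\begin{proof}
The left side equals $e_2+r$ and is at most $\prod_{i\ge2}e_i$. Apply Theorem~\ref{main}(iii).
\end{proof}

Let us compare Theorem~\ref{main} with \eqref{old}, whose first inequality says that $l(k-l)\le\det C-1$. For $r=0$ this is part (ii). For $0<r<l$, parts (i) and (ii) give
\[l(k-l)=(l-r)(k-l-r)+r(k-r)\le e_1e_2-1+r(e_1+e_2-1)<(r+1)e_1e_2-1\le\det C-1.\]
For $r\ge l$ choose $j\ge3$ with $\sum_{i>j}(e_i-1)<l\le\sum_{i\ge j}(e_i-1)$. Then $l<\prod_{i\ge j}e_i$. As $e_j-1\le(e_1-1)(e_2-1)$, part (i) gives $k-l\le\sum_{i\le j}(e_i-1)<\prod_{i<j}e_i$. Again $l(k-l)<\det C-1$. So the new bounds are strictly better whenever $e_3>1$.

The gain can be exponential. Let $T\le\mathbb{F}_{p^n}^\times$ with $|T|\le p^n/4$. The principal $p$-block of $(\mathbb{F}_{p^n}\rtimes T)\times\ZZ/p\ZZ$ has $l=|T|$, $e_1=p^{n+1}$ and $e_2=\ldots=e_l=p$. Here \eqref{old} gives about $p^{n+l}/l$, while Corollary~\ref{small} gives $p^{n+1}$.

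One would like to remove the hypothesis from Corollary~\ref{small}. Call a matrix $Q\in\ZZ^{k\times l}$ of rank $l$ \emph{admissible} if it satisfies the following conditions:
\begin{itemize}
\item $Q$ is non-negative and indecomposable, has no zero rows, and all its elementary divisors are $1$;
\item $e_1=p^d>e_2$;
\item each $m_{ii}$ is prime to $p$ or divisible by $p^2$, and $m_{ij}=0$ only if $p^2$ divides both $m_{ii}$ and $m_{jj}$.
\end{itemize}
At the end of \cite[Section~2]{III} it is suggested that these conditions might imply $k\le p^d$. This is not the case.

\begin{Proposition}\label{examples}
There are admissible matrices with $k>p^d$ and the following parameters:
\begin{enumerate}[(i)]
\item $p^d=2^7$, $l=4$ and $k=132$.
\item $p=2$, $e_2=\ldots=e_l=2^{d-2}$ and $k=h+l(2^d-h)/4$, for every odd $l\ge5$ and every power $h$ of $2$ with $l<h<2^d$.
\item $l=4p-3$, for every odd prime $p$ and all large $d$.
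\end{enumerate}
\end{Proposition}
\begin{proof}
Let $\Lambda$ be a positive definite integral lattice of rank $l$ whose Gram matrix $\Gamma$ has $p$-power determinant and has rank $1$ modulo $p$. Suppose that $x_1,\ldots,x_k$ are non-zero, generate $\Lambda$ and satisfy
\begin{equation}\label{frame}
\sum_{i=1}^k(x_i,z)^2=p^d(z,z)\qquad(z\in\Lambda).
\end{equation}
Let the rows of $Q$ be the coordinates of the $x_i$. Then all elementary divisors of $Q$ are $1$, $C=p^d\Gamma^{-1}$ and $m_{ij}=(x_i,x_j)$. To make $Q$ non-negative, choose the basis such that the first column has no zero entry, change signs of the $x_i$, and add multiples of the first column to the others. Some $m_{ii}$ is prime to $p$. So the third condition above implies that $Q$ is connected, and then $Q$ is admissible.

(i) Let $\Lambda:=\{(y,w)\in\ZZ\times\ZZ^3:y\equiv w_1+w_2+w_3\pmod2\}$ with the form $yy'+2w\cdot w'$. Its determinant is $32$. Take each of the six vectors $(1,\pm\epsilon_i)$ twenty times, the eight vectors $(1,\pm1,\pm1,\pm1)$ and the four vectors $(0,2,\pm2,\pm2)$. They generate $\Lambda$. The matrix with these rows has orthogonal columns of squared lengths $128,64,64,64$, which gives \eqref{frame}. A product $(x_i,x_j)$ is $1$, $4$ or $8$ times an odd number, according as none, one or both of the vectors are of the last kind.

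(ii) Let $\Lambda:=\ZZ(1,\ldots,1)+2\ZZ^l$ with the standard form. For the basis $(1,\ldots,1),2\epsilon_2,\ldots,2\epsilon_l$, all $2\times2$ minors of $\Gamma$ are divisible by $4$, and $\det\Gamma=4^{l-1}$. So $\Gamma$ has elementary divisors $4,\ldots,4,1$. Take the rows of a Hadamard matrix of order $h$, cut down to the first $l$ columns, and take each $2\epsilon_i$ exactly $(2^d-h)/4$ times. Then \eqref{frame} holds. The diagonal entries $m_{ii}$ are $l$ or $4$, and zero products occur only between vectors of the second kind.

(iii) Let $K$ be the orthogonal sum of four root lattices $A_{p-1}$, and let $\rho$ be half the sum of its positive roots. Let
\[\Lambda:=\{(y,w)\in\ZZ\times K:y\equiv\rho\cdot w\pmod p\}\]
with the form $yy'+pw\cdot w'$. Call $(y,w)\in\Lambda$ \emph{regular} if $p\nmid y$. We will only use regular vectors and $x_0:=(0,2p\rho)$. All products of such vectors are non-zero, and $p^2\mid(x_0,x_0)$.

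Let $\Phi$ consist of the $4p$ roots $\epsilon_i-\epsilon_{i+1}$ of the four summands, with indices modulo $p$. Their sum is $0$, and $(1,\alpha)\in\Lambda$ for $\alpha\in\Phi$. Since $p$ is odd, $\sum_{\alpha\in\Phi}(\alpha\cdot w)^2<4w\cdot w$ for all real $w\ne0$. Hence there is $\kappa>0$ such that all $z=(y,w)$ satisfy
\[\frac1{4p}\sum_{\alpha\in\Phi}\bigl((1,\alpha),z\bigr)^2+\kappa(x_0,z)^2=y^2+\frac p4\sum_{\alpha\in\Phi}(\alpha\cdot w)^2+4\kappa p^4(\rho\cdot w)^2\le(z,z).\]
We shrink the coefficients on the left slightly and identify vectors with their coordinate rows. This gives weights $\mu_x>0$ on the $4p+1$ vectors above such that $\sum\mu_x>1$ and $R:=\Gamma^{-1}-\sum\mu_xx^\T x$ is positive definite.

The directions of regular vectors are dense. So $R$ lies in the interior of the cone spanned by $\{x^\T x:x\in X\}$ for some finite set $X$ of regular vectors. The matrices $x^\T x$ with $x$ regular also generate the group of all integral symmetric matrices. Indeed, if $x$ is regular and $z$ is not, then $x\pm z$ and $z+2x$ are regular,
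\[2z^\T z=(x+z)^\T(x+z)+(x-z)^\T(x-z)-2x^\T x,\]
and $z^\T z\equiv(z+2x)^\T(z+2x)\pmod2$. We enlarge $X$ such that $X$ generates $\Lambda$ and the $x^\T x$ with $x\in X$ generate this group. Write $R=\sum_{x\in X}\lambda_xx^\T x$ with all $\lambda_x>0$. For large $d$ the matrix
\[p^d\Gamma^{-1}-\sum_x\lceil p^d\mu_x\rceil x^\T x-\sum_{x\in X}\lfloor p^d\lambda_x\rfloor x^\T x\]
is integral and bounded independently of $d$. It is therefore an integral combination of the $x^\T x$ ($x\in X$) with bounded coefficients. For large $d$ we obtain $p^d\Gamma^{-1}$ as a sum of more than $p^d$ matrices $x^\T x$ in which every $x\in X$ occurs. This is \eqref{frame}.
\end{proof}

We do not claim that these matrices come from blocks. Part (i) shows that the result for $l(B)\le3$ in \cite{III} does not extend to admissible matrices with $l=4$. The proof of Theorem~\ref{main} is valid for all admissible matrices, and part (ii) measures its sharpness in this class. As $d\to\infty$, the ratio of $k$ to $1+\sum(e_i-1)$ tends to $l/(l+3)$, which is arbitrarily close to $1$. The case $(l,h,d)=(5,8,4)$, where $k=18$, shows that the constant $1/4$ in the first assertion of Corollary~\ref{small} cannot be raised to $13/16$ for admissible matrices.

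\section{Major subsections}

Let $B$ be a $p$-block of $G$ with defect $d>0$, and let $(u,b)$ be a major $B$-subsection. Thus $u$ is a $p$-element and $b$ is a block of $\C_G(u)$ of defect $d$ with $b^G=B$. From now on $C$ denotes the Cartan matrix of $b$, $l:=l(b)$ and $\Gamma:=p^dC^{-1}$. The matrix $\Gamma$ is integral and has rank $1$ modulo $p$. Its $2\times2$ minors are divisible by $p^d/e_2$.

Let $\zeta$ be a primitive $p^n$-th root of unity, where $n\ge1$ and $u^{p^n}=1$. The generalized decomposition numbers of $\chi\in\Irr(B)$ form a row $d_\chi\in\ZZ[\zeta]^l$, and $\sum_\chi d_\chi^\T\overline{d_\chi}=C$. If $\chi$ has height $0$, then $d_\chi\Gamma\overline{d_\chi}^\T$ is a $p$-adic unit (see \cite[Proposition~1.36]{habil}). The following lemma adapts arguments of Brauer, Robinson~\cite{Robinson} and Sambale~\cite{Bounding}.

\begin{Lemma}\label{count}\mbox{}
\begin{enumerate}[(i)]
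\item If $v\in\ZZ^l$ and $p\nmid v\Gamma v^\T$, then $d_\chi\Gamma v^\T\ne0$ for all $\chi\in\Irr(B)$.
\item Let $H\le\ZZ^l$, and let $\Omega\in\RR^{l\times l}$ be positive semidefinite with $x\Omega x^\T\ge1$ for all $x\in\ZZ^l\setminus H$. Then at most $\tr(\Omega C)$ characters $\chi\in\Irr(B)$ satisfy $d_\chi\notin\ZZ[\zeta]H$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) Let $\theta$ be the generalized Brauer character of $b$ with coordinates $v$. Let $s$ run through representatives of the $p$-regular classes of $\C_G(u)$, and let $K_s$ be the class sum of $us$ in $G$. By the orthogonality relations,
\[\frac{|G|}{\chi(1)}d_\chi C^{-1}v^\T=\frac{|G|}{\chi(1)}\sum_s\frac{\chi(us)\overline{\theta(s)}}{\lvert\C_G(us)\rvert}=\sum_s\omega_\chi(K_s)\overline{\theta(s)}.\]
Modulo a prime ideal over $p$, the right side does not depend on $\chi\in\Irr(B)$. For $\chi$ of height $0$ the left side is a unit, because $(d_\chi\Gamma v^\T)(v\Gamma\overline{d_\chi}^\T)\equiv(d_\chi\Gamma\overline{d_\chi}^\T)(v\Gamma v^\T)\pmod p$.

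(ii) Write $d_\chi=\sum_{j=0}^{p^{n-1}-1}\sum_{i=0}^{p-1}a_{ij}\zeta^{j+ip^{n-1}}$ with $a_{ij}\in\ZZ^l$. The mean of the Galois conjugates of $d_\chi\Omega\overline{d_\chi}^\T$, where the Galois group acts on $d_\chi$ only, equals
\[\frac1{p-1}\sum_j\sum_{i<i'}(a_{ij}-a_{i'j})\Omega(a_{ij}-a_{i'j})^\T.\]
If $d_\chi\notin\ZZ[\zeta]H$, then for some $j$ the $a_{ij}$ are not all congruent modulo $H$. At least $p-1$ of their differences then lie outside $H$, and the mean is at least $1$. The sum of the means over all $\chi$ is $\tr(\Omega C)$.
\end{proof}

If all non-zero integral vectors are long with respect to $\Gamma$, one can take a multiple of $\Gamma$ for $\Omega$. The next lemma handles the opposite case. The trace of a quadratic form on a Euclidean space is computed in an orthonormal basis.

\begin{Lemma}\label{short}
Let $q\ge2$ be an integer which divides all $2\times2$ minors of $\Gamma$. Equip $\RR^l$ with the product $(x,y):=x\Gamma y^\T/q$. Suppose that $v\Gamma v^\T$ is less than $q$ and prime to $q$ for some $v\in\ZZ^l$. Then there is a positive semidefinite quadratic form $W$ on $\RR^l$ such that $\tr W\le\max\{q,l\}$, and $W(x)\ge1$ for all $x\in\ZZ^l$ with $(x,v)\ne0$.
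\end{Lemma}
\begin{proof}
We may assume that $v$ is primitive. We first embed $\ZZ^l$ into the dual of an integral lattice of determinant $\pm q$. Choose $0<c<q$ with $cv\Gamma v^\T\equiv1\pmod q$. By the hypothesis on the minors, $Z:=(\Gamma-c\Gamma v^\T v\Gamma)/q$ is integral. Expand $q/c=b_1-1/(b_2-\ldots)$ with integers $b_i\ge2$. The tridiagonal matrix with diagonal $b_1,b_2,\ldots$ and adjacent entries $-1$ defines a lattice $E$ of determinant $q$. Its first dual basis vector $y$ satisfies $(y,y)=c/q$. Let $L_0$ be the orthogonal sum of $E$ and the indefinite unimodular lattice with Gram matrix $\bigl(\begin{smallmatrix}Z&1_l\\1_l&0\end{smallmatrix}\bigr)$. The isometry $x\mapsto((x\Gamma v^\T)y,x,0)$ identifies $\RR^l$ with a subspace $U_0$ such that $L_0^*\cap U_0=\ZZ^l$.

Starting with $v_1:=v$, we define
\[L_i:=L_{i-1}\cap v_i^\perp,\qquad U_i:=U_{i-1}\cap v_i^\perp,\qquad\Lambda_i:=L_i^*\cap U_i,\qquad q_i:=\lvert\det L_i\rvert.\]
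As long as possible, we choose a primitive $v_{i+1}\in\Lambda_i$ with $(v_{i+1},v_{i+1})<1$. The lattice $L_i^*$ is the projection of $L_{i-1}^*$ along the primitive vector $v_i$. Hence $q_i=q_{i-1}(v_i,v_i)$. The process stops with
\[q=q_0>q_1>\ldots>q_t=:\mu\ge1.\]
Let $o_i(x)$ be the order of $x\in\Lambda_i$ in $L_i^*/L_i$, a divisor of $q_i$. Put $N:=\max\{q,l\}$, $N_i:=N-i-q_i\ge0$ and $\eta_i:=\max\{0,2\mu-1-q_i\}/\mu$. For $i=t,\ldots,1$ we construct positive semidefinite forms $W_i$ on $U_i$ such that
\begin{align}
W_i(x)&\ge1-o_i(x)^{-2}\qquad(x\in\Lambda_i),\label{value}\\
\tr W_i&\le q_i-\frac1{q_i}+\Bigl(1-\frac1\mu\Bigr)N_i-\eta_i.\label{trace}
\end{align}

Let $W_t(x):=(1-1/\mu)(x,x)$. Then \eqref{trace} holds, since its right side is $(1-1/\mu)(N-t)$. Let $0\ne x\in\Lambda_t$ and $o:=o_t(x)\le\mu$. Then $(x,x)\ge1$ and $o\cdot(x,x)\in\ZZ$. If $(x,x)>1$, we get $W_t(x)\ge(1-1/o)(1+1/o)$. If $(x,x)=1$, then $L_t+\ZZ x$ is an integral lattice of determinant $\pm\mu/o^2$, whence $o^2\le\mu$. In both cases \eqref{value} holds.

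Now let $W_i$ be given. Write $x\in U_{i-1}$ as $x=\tau v_i+x'$ with $x'\in U_i$, and set
\[V_{i-1}(x):=\tau^2+W_i(x').\]
Suppose that $x\in\Lambda_{i-1}$. Then $x'\in\Lambda_i$. With $o:=o_i(x')$ we have $o\tau v_i=ox-ox'\in L_{i-1}^*$, so that $o\tau\in\ZZ$. If $\tau\ne0$, it follows that $V_{i-1}(x)\ge1$. If $\tau=0$, then $o_{i-1}(x)=o$ divides both $q_{i-1}$ and $q_i$. Hence $V_{i-1}$ satisfies \eqref{value} at level $i-1$. If $q_{i-1}$ and $q_i$ are coprime, then so does $(1-q_{i-1}^{-2})V_{i-1}$. With $g:=q_{i-1}-q_i-1=N_i-N_{i-1}\ge0$ we compute
\begin{equation}\label{step}
\tr V_{i-1}=\frac{q_{i-1}}{q_i}+\tr W_i\le q_{i-1}+\Bigl(1-\frac1\mu\Bigr)N_{i-1}-g\Bigl(\frac1\mu-\frac1{q_i}\Bigr)-\eta_i.
\end{equation}
For $i>1$ we obtain \eqref{trace} at level $i-1$ as follows.
\begin{itemize}
\item If $q_i\le2\mu-2$, then $\eta_i-\eta_{i-1}\ge1/\mu>1/q_{i-1}$. Take $W_{i-1}:=V_{i-1}$.
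\item If $q_i\ge2\mu-1$ and $\gcd(q_{i-1},q_i)=1$, then $\eta_{i-1}=0$. Take $W_{i-1}:=(1-q_{i-1}^{-2})V_{i-1}$.
\item In the remaining case $\eta_{i-1}=0$ as well. Either $q_i\ge2\mu$ and $g\ge1$, or $q_i=2\mu-1$ is odd and greater than $1$, so that $\mu\ge2$ and $g\ge2$. Both times $g(1/\mu-1/q_i)\ge1/q_i>1/q_{i-1}$. Take $W_{i-1}:=V_{i-1}$.
\end{itemize}
Finally, let $W:=V_0$. We have seen that $W(x)\ge1$ for $x\in\ZZ^l$ with $(x,v)\ne0$. By \eqref{step}, $\tr W\le q+N_0=N$.
\end{proof}

\begin{Theorem}\label{major}
Let $B$ be a $p$-block of a finite group with defect $d$, and let $(u,b)$ be a major $B$-subsection. Let $e_1\ge e_2\ge\ldots$ be the elementary divisors of the Cartan matrix of $b$. Then:
\begin{enumerate}[(i)]
\item $k(B)\le\max\{p^d,\ p^{d-1}l(b)\}$.
\item $k_0(B)\le\max\{p^d,\ e_2l(b)\}$.
\item $k(B)\le e_1+\ldots+e_{l(b)}$.
\end{enumerate}
\end{Theorem}
\begin{proof}
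We may assume that $d>0$. Let $q:=p$ for (i), $q:=p^d/e_2$ for (ii) and $q:=p^d$ for (iii), and put $(x,y):=x\Gamma y^\T/q$. A form $W(x)=x\Omega x^\T$ then satisfies $\tr(\Omega C)=(p^d/q)\tr W$.

We treat (i) and (ii) together. Suppose that there is a vector $v$ as in Lemma~\ref{short}, and let $W$ be the resulting form. Lemma~\ref{count} with $H=\ZZ^l\cap v^\perp$ gives $k(B)\le(p^d/q)\max\{q,l\}$. If there is no such $v$, we use $W(x):=(x,x)$, which has trace $l$. In case (i) we have $W(x)\ge1$ for all non-zero $x\in\ZZ^l$. We take $H=0$ and note that no $d_\chi$ vanishes, by Lemma~\ref{count}(i). In case (ii) we take $H:=\{x\in\ZZ^l:x\Gamma\equiv0\pmod p\}$. For $x\notin H$ we have $p\nmid x\Gamma x^\T$ and hence $W(x)\ge1$. Moreover, $d_\chi\notin\ZZ[\zeta]H$ if $\chi$ has height $0$. In both cases Lemma~\ref{count}(ii) gives the claim.

For (iii) we use a classical device of Minkowski. Let $v_1,\ldots,v_l\in\ZZ^l$ be linearly independent vectors which attain the successive minima $\lambda_j=(v_j,v_j)$. Let $f_1,\ldots,f_l$ be their Gram-Schmidt orthonormalization, and let $W(x):=\sum_j(x,f_j)^2/\lambda_j$. If $0\ne x\in\ZZ^l$ and $j$ is maximal with $(x,f_j)\ne0$, then $W(x)\ge(x,x)/\lambda_j\ge1$. So $k(B)\le\sum_j1/\lambda_j$ by Lemma~\ref{count}. The Gram determinant of $v_1,\ldots,v_j$ is a positive element of $(e_1\cdots e_j)^{-1}\ZZ$. By Hadamard's inequality it is at most $\lambda_1\cdots\lambda_j$. Now apply Lemma~\ref{weyl} with $s_j=1/\lambda_j$, $c_j=e_j$ and $f(x)=x$.
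\end{proof}

\begin{Corollary}\label{few}
Brauer's $k(B)$-Conjecture holds for $B$ if $l(b)\le p$ for some major $B$-subsection $(u,b)$. In particular, it holds if $l(B)\le p$.
\end{Corollary}

By Proposition~\ref{examples}, the corresponding statement for admissible matrices fails for $l=4p-3$.

As an application we extend a result of \cite[Section~3]{IV}. It was proved there for $p\le5$, and a $6\times6$ matrix was given which obstructs that proof for $p=7$.

\begin{Corollary}
Let $B$ be a block with non-abelian defect group $D$. If $D/\langle z\rangle$ is metacyclic for some central element $z$ of $D$, then $k(B)\le|D|$.
\end{Corollary}
\begin{proof}
The cases where $p\le5$ or $D/\langle z\rangle$ is abelian are settled in \cite[Section~3]{IV}. In the remaining case let $(z,b)$ be a major subsection such that $b$ has defect group $D$. Then $b$ dominates a block $\overline b$ with defect group $D/\langle z\rangle$ and $l(\overline b)=l(b)$. For odd $p$, the number of irreducible Brauer characters in a block with non-abelian metacyclic defect group divides $p-1$, by Watanabe~\cite{Watanabe} (see also the proof in \cite{IV}). So Corollary~\ref{few} applies.
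\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BBY} S. Backman, M. Baker and C. H. Yuen, \emph{Geometric bijections for regular matroids, zonotopes, and Ehrhart theory}, arXiv:1701.01051.
\bibitem{Brandt} J. Brandt, \emph{A lower bound for the number of irreducible characters in a block}, J. Algebra \textbf{74} (1982), 509--515.
\bibitem{BF} R. Brauer and W. Feit, \emph{On the number of irreducible characters of finite groups in a given block}, Proc. Nat. Acad. Sci. U.S.A. \textbf{45} (1959), 361--365.
\bibitem{Feit} W. Feit, \emph{The representation theory of finite groups}, North-Holland, Amsterdam, 1982.
\bibitem{GMRS} D. Gluck, K. Magaard, U. Riese and P. Schmid, \emph{The solution of the $k(GV)$-problem}, J. Algebra \textbf{279} (2004), 694--719.
\bibitem{GZ} C. Greene and T. Zaslavsky, \emph{On the interpretation of Whitney numbers through arrangements of hyperplanes, zonotopes, non-Radon partitions, and orientations of graphs}, Trans. Amer. Math. Soc. \textbf{280} (1983), 97--126.
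\bibitem{KW} B. K\"ulshammer and T. Wada, \emph{Some inequalities between invariants of blocks}, Arch. Math. \textbf{79} (2002), 81--86.
\bibitem{Olson} J. E. Olson, \emph{A combinatorial problem on finite Abelian groups, I}, J. Number Theory \textbf{1} (1969), 8--10.
\bibitem{Olsson} J. B. Olsson, \emph{Inequalities for block-theoretic invariants}, in: Representations of algebras, Lecture Notes in Math. 903, Springer, 1981, 270--284.
\bibitem{AWC} OpenAI, \emph{The Blockwise Alperin Weight Conjecture}, preprint, September 2026, \url{https://github.com/openai/math}.
\bibitem{Robinson} G. R. Robinson, \emph{On the number of characters in a block}, J. Algebra \textbf{138} (1991), 515--521.
\bibitem{habil} B. Sambale, \emph{Blocks of finite groups and their invariants}, Lecture Notes in Math. 2127, Springer, 2014.
\bibitem{III} B. Sambale, \emph{Cartan matrices and Brauer's $k(B)$-Conjecture III}, arXiv:1412.7017.
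\bibitem{IV} B. Sambale, \emph{Cartan matrices and Brauer's $k(B)$-Conjecture IV}, arXiv:1412.7020.
\bibitem{Bounding} B. Sambale, \emph{Bounding the number of characters in a block of a finite group}, arXiv:1807.08238.
\bibitem{Watanabe} A. Watanabe, \emph{The number of irreducible Brauer characters in a $p$-block of a finite group with cyclic hyperfocal subgroup}, J. Algebra \textbf{416} (2014), 167--183.
\end{thebibliography}
\end{document}
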